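# Beyond the $S_{n,n}$ conjecture: integer Laplacian eigenvalues of a graph and its complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston recently proved that no graph on $n\ge2$ vertices has Laplacian spectrum $\{0,1,\dots,n-1\}$. We strengthen this in two directions. First, we show that the $2\times3$ grid and its complement are the only graphs $G$ for which both $G$ and $\overline G$ have algebraic connectivity $1$. This solves Johnston's problem of classifying eigensimple graphs and gives a short computer-free proof of his theorem. Second, we show that for large $n$, a connected Laplacian integral graph with connected complement has at most $n-3$ distinct eigenvalues. This proves a conjecture of Hameed and Tyaglov for all sufficiently large orders.

## 1. Introduction

Let $G$ be a simple graph with vertex set $V$, order $n\ge2$ and Laplacian $L$. It is *Laplacian integral* if all eigenvalues of $L$ are integers. Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of $L$ on $\mathbf 1^\perp$, so that $a(G)=\mu_1$ is the algebraic connectivity. Bars refer to the complement $\overline G$; in particular $\bar\mu_j=n-\mu_{n-j}$.

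### Previous results

Fallat, Kirkland, Molitierno and Neumann [6] conjectured that no graph has spectrum $S_{n,n}=\{0,1,\dots,n-1\}$. Equivalently, a connected Laplacian integral graph with connected complement has at most $n-1$ distinct eigenvalues. Goldberger and Neumann [8] proved this for $n\ge 6{,}649{,}688{,}933$, and Johnston [10] proved it for all $n$.

Johnston calls $G$ *eigensimple* if $\mu_1=\bar\mu_1=1$ and $\mu_2,\bar\mu_2\ge2$. He shows that no eigensimple graph has $n\ge32$, and he settles the remaining orders of the conjecture with about $10^4$ linear programming certificates. He asks for a classification of eigensimple graphs. His examples are the *domino* (the $2\times3$ grid), with spectrum $\{0,1,2,3,3,5\}$, and its complement.

For distinct $i,m\in\{1,\dots,n-1\}$, let $S_{\{i,n\}_n^m}$ be obtained from $S_{n,n}$ by deleting $i$ and doubling $m$. Hameed and Tyaglov [9] conjectured that this is not a Laplacian spectrum when $n\ge9$. Johnston, Plosker and Varona [11] found two counterexamples with $n=9$ and none with $10\le n\le13$, and asked whether the conjecture holds for $n\ge10$. Johnston [10] proved it for $n\ge32$ and $2\le i,m\le n-2$.

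For general graphs, Einollahzadeh and Karkhaneei [5] proved $a(G)+a(\overline G)\ge1$. Chen, Guo and Wang [3] found the minimum of this sum when both graphs are connected. Bueno and Pérez [2] showed that for $n\ge4$ the minimum of $\max\{a(G),a(\overline G)\}$ is $\frac12\big(n-\sqrt{(n-2)^2+4}\big)$, which is less than $1$. Das, Lee and Cheon [4] showed that $a(G)=a(\overline G)=1$ forces both graphs to have diameter $3$.

### New results

**Theorem A.** *If $G$ and $\overline G$ both have minimum degree at least $2$, then $\max\{a(G),a(\overline G)\}>1$, unless $G$ or $\overline G$ is the domino.*

**Corollary 1.** *We have $a(G)=a(\overline G)=1$ if and only if $G$ or $\overline G$ is the domino. In particular, these are the only two eigensimple graphs.*

This removes Johnston's hypotheses on $\mu_2$ and $\bar\mu_2$ and replaces $n\ge32$ by the sharp bound $n\ge7$. It implies the $S_{n,n}$ conjecture for every $n$, without computation.

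**Theorem B.** *There is an $n_0$ such that every connected Laplacian integral graph with connected complement and $n\ge n_0$ vertices has at most $n-3$ distinct Laplacian eigenvalues.*

Theorem B follows from a statement about boundedly many eigenvalues at each end of the spectrum.

**Theorem C.** *There is an absolute constant $K$ with the following property. If $G$ and $\overline G$ are connected, $n>K$, and $\mu_j,\bar\mu_j$ are integers for all $j\le K$, then $\mu_j+\bar\mu_j\ge2j+3$ for some $j\le K$.*

**Corollary 2.** *For $n\ge n_0$, no $S_{\{i,n\}_n^m}$ is a Laplacian spectrum. For arbitrary $n$ and $2\le i\le n-2$, the only graphs with such a spectrum are the domino and its complement.*

The constants $K$ and $n_0$ come from a compactness argument and are not explicit. Thus the question of [11] remains open for $i\in\{1,n-1\}$ and a finite, unspecified range of $n$.

## 2. Preliminaries and deductions

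We write $f(T)=\sum_{v\in T}f(v)$. Besides the min–max principle and the Perron–Frobenius theorem, we use two standard facts about real symmetric matrices (see [1]).

* **Ky Fan's principle.** If $P$ is an orthogonal projection of rank $k$, then $\operatorname{tr}(PM)$ is at least the sum of the $k$ smallest eigenvalues of $M$. Equality forces the range of $P$ to be $M$-invariant.
* **The Golden–Thompson inequality.** $\operatorname{tr}e^{M+M'}\le\operatorname{tr}(e^Me^{M'})$.

The next lemma is known [7, 12].

**Lemma 3.** *If $G$ and $\overline G$ are connected and $G-B$ is disconnected, then $a(G)<|B|$.*

*Proof.* Split $V\setminus B$ into nonempty sets $U,W$ with no edges between them. Let $f$ equal $|W|$ on $U$, $-|U|$ on $W$, and $0$ on $B$. Then $f\perp\mathbf 1$ and
$$f^TLf=\sum_{v\notin B}|N(v)\cap B|\,f(v)^2\le|B|\,\|f\|^2 .$$
Equality would mean that the nonempty set $B$ is completely joined to $V\setminus B$, making $\overline G$ disconnected. ∎

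*Proof of Corollary 1 from Theorem A.* If $a(G)=a(\overline G)=1$, both graphs are connected, so $n\ge4$. By Lemma 3 neither has a cut vertex, so both have minimum degree at least $2$ and Theorem A applies. The converse is read from the spectrum of the domino. ∎

*Proof of Theorem B from Theorem C.* Suppose $n>2K$ and there are at least $n-2$ distinct eigenvalues. Then at most two of the integers $\mu_{j+1}-\mu_j$ vanish. Hence $\mu_{n-j}-\mu_j\ge n-2j-2$ for all $j\le K$. This says $\mu_j+\bar\mu_j\le2j+2$, contrary to Theorem C. ∎

*Proof of Corollary 2.* Such a spectrum has $n-1$ distinct values, contains $0$ once, and omits $n$. So $G$ and $\overline G$ are connected, and Theorem B applies. If $2\le i\le n-2$, then $a(G)=a(\overline G)=1$, and Corollary 1 applies. ∎

## 3. Proof of Theorem A

We cut each of $G$ and $\overline G$ according to the sign of an eigenvector, and then count vertices in the four resulting cells.

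### 3.1. The cut

Suppose that $G$ and $\overline G$ are connected and $\lambda=a(G)\le1$. Let $x$ be a $\lambda$-eigenvector of $L$. It takes both signs, since $x\perp\mathbf 1$. At a vertex $p$ where $x$ is maximal,
$$\sum_{w\sim p}\big(x(p)-x(w)\big)=\lambda x(p)\le x(p), \tag{1}$$
and every summand is nonnegative. This gives the following fact, and its mirror image for minima.

**(M)** *A maximum vertex has at most one neighbour with $x\le0$. If it has one, then $x=0$ there, $\lambda=1$, and all its other neighbours are maximum vertices.*

Given a partition $V=X\cup X'$, let $e(v)$ be the number of neighbours of $v$ in the part not containing $v$. Call $v$ *interior* if $e(v)=0$.

**Lemma 4.** *There is a partition with $x\ge0$ on $X$ and $x\le0$ on $X'$ such that:*

1. *$x$ attains both its maximum and its minimum at interior vertices;*
2. *$\sum_{v\in U}|x(v)|\,(e(v)-1)<0$ for both $U=X$ and $U=X'$;*
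3. *$\sum_{v\in V}|x(v)|\,(2e(v)-1)\le0$.*

*Proof.* The first step follows [10, Lemma 4.4]. Fix a minimum vertex $s$. By (M), it is adjacent to no maximum vertex. Suppose every maximum vertex has a common neighbour with $s$. By (M), this neighbour is always the unique zero neighbour $z$ of $s$. Moreover $\lambda=1$, and deleting $z$ separates the maximum vertices from $s$. This contradicts Lemma 3. So some maximum vertex $p$ has closed neighbourhood $N[p]$ disjoint from $N[s]$.

Put $N[p]$ and all positive vertices in $X$. Put $N[s]$ and all negative vertices in $X'$. By (M), this respects the sign conditions and places at most one zero vertex on each side. Property 1 holds however the remaining zero vertices are placed.

For any such placement, put
$$S=x(X)=-x(X'),\qquad A=\sum_{v\in X}|x(v)|e(v),\qquad A'=\sum_{v\in X'}|x(v)|e(v).$$
Summing $Lx=\lambda x$ over $X$ gives $A+A'=\lambda S\le S$, which is property 3. Property 2 says $A,A'<S$. This holds if $\lambda<1$. It also holds if $A,A'>0$, and in particular if some edge joins a positive vertex to a negative one.

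In the remaining case, $\lambda=1$ and there is no such edge. Let $Z$ be the set of zero vertices having a nonzero neighbour. Then $G-Z$ is disconnected, so $|Z|\ge2$ by Lemma 3. We may therefore complete the partition so that both sides meet $Z$. By the eigenvalue equation, each vertex of $Z$ has neighbours of both signs. Hence $A,A'>0$. ∎

### 3.2. The four cells

Now assume that $G$ and $\overline G$ have minimum degree at least $2$ and that $a(G),a(\overline G)\le1$. If one of them were disconnected, the other would contain a spanning $K_{m,n-m}$ with $3\le m\le n-3$, and so would have algebraic connectivity at least $3$. Thus both are connected.

Apply Lemma 4 to $G$, obtaining $x$ and $(X,X')$, and to $\overline G$, obtaining $y$ and $(Y,Y')$. Each of the four parts contains an interior vertex for the relevant graph. Set
$$V_0=X\cap Y',\qquad V_1=X\cap Y,\qquad V_2=X'\cap Y,\qquad V_3=X'\cap Y',$$
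with indices modulo $4$.

A $G$-interior vertex and a $\overline G$-interior vertex cannot lie in opposite cells $V_k,V_{k+2}$, because they would be adjacent in neither graph. Nor can one cell contain both kinds. If $V_1$ did, say, then the $G$-interior vertices of $X'$ would lie in $V_2$ and the $\overline G$-interior vertices of $Y'$ would lie in $V_0$, which are opposite cells. So, replacing $(y,Y,Y')$ by $(-y,Y',Y)$ if necessary, all $G$-interior vertices lie in $V_0\cup V_2$ and all $\overline G$-interior vertices lie in $V_1\cup V_3$.

We use the following notation.

* $G_k=G$ for even $k$, and $G_k=\overline G$ for odd $k$.
* $W_k=V_k\cup V_{k+1}$. Thus $W_0,W_1,W_2,W_3$ are $X,Y,X',Y'$.
* $f_0,f_1,f_2,f_3$ are the positive multiples of $x,y,-x,-y$ with maximum $1$. Thus $f_k\ge0$ on $W_k$ and $f_k\le0$ on $W_{k+2}$.
* For $v\in W_k$, $e_k(v)$ is the number of $G_k$-neighbours of $v$ in $W_{k+2}$.
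* $I_k=\{v\in W_k:e_k(v)=0\}$, which is a subset of $V_k$. Put $m_k=|I_k|$ and $n_k=|V_k|$.
* $p_k\in I_k$ is a vertex with $f_k(p_k)=1$, and $N_k\subseteq W_k$ is its neighbourhood in $G_k$.

The relations below hold for every $k$, so we may shift all indices at will.

An interior vertex for one graph is adjacent, in the other graph, to the whole opposite part. Hence
$$\text{in }G_k,\ I_{k+1}\text{ is completely joined to }V_{k-1}\cup V_k,\text{ and }I_{k-1}\text{ to }V_{k+1}\cup V_{k+2}. \tag{2}$$
In particular,
$$I_{k+1}\subseteq N_k,\qquad e_k\ge n_{k-1}\text{ on }I_{k+1},\qquad e_k\ge m_{k-1}\text{ on }V_{k+1}. \tag{3}$$
Equation (1) at $p_k$ gives
$$f_k(T)\ge|T|-1\qquad\text{for every }T\subseteq N_k. \tag{4}$$
Property 2 of Lemma 4, followed by (3) and (4) with $T=I_{k+1}$, gives
$$m_k\ \ge\ f_k(I_k)\ >\sum_{v\in W_k\setminus I_k}f_k(v)\big(e_k(v)-1\big)\ \ge\ (m_{k+1}-1)(n_{k-1}-1). \tag{5}$$
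In the same way,
$$\sigma_k:=\sum_{v\in W_k}f_k(v)\big(2e_k(v)-1\big)\ \ge\ (m_{k+1}-1)(2n_{k-1}-1)-m_k. \tag{6}$$
Property 3 of Lemma 4 becomes:

**(S)** *Some combination of $\sigma_k$ and $\sigma_{k+2}$ with positive coefficients is at most $0$.*

Finally, (4) and the degree hypothesis give
$$m_k=1\quad\Longrightarrow\quad\sigma_k\ge f_k(N_k)-1\ge|N_k|-2\ge0. \tag{7}$$
If $m_k=m_{k+2}=1$, then (S) forces equality throughout (7). We record what this means.

**(E)** *If $m_k=m_{k+2}=1$, then $N_k=\{p_{k+1},u_k\}$ for some vertex $u_k$, and $f_k(N_k)=1$. Also $f_k$ vanishes on $W_k\setminus(N_k\cup\{p_k\})$, and $e_k(v)=1$ for each $v\in N_k$ with $f_k(v)>0$.*

### 3.3. Identifying the graph

**Step 1: $m_k=m_{k+2}=1$ for some $k$.** Suppose not. By (S) and (7), each of the pairs $\{0,2\}$ and $\{1,3\}$ contains an index $k$ with $m_k\ge2$ and $\sigma_k\le0$. These two indices are consecutive modulo $4$, so we may assume that they are $0$ and $1$.

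By (6), $m_0\ge2n_3-1$. Together with $m_0\ge2$, this gives $m_0>n_3\ge m_3$. Now (5) with $k=3$ yields
$$m_3>(m_0-1)(n_2-1)\ge m_3(n_2-1),$$
so $n_2=1$. Therefore $m_2=1$ and $N_2\subseteq V_3$. By (3), $e_2\ge m_1\ge2$ on $V_3$. So (5) with $k=2$ gives $1>f_2(N_2)$, contradicting (4) because $|N_2|\ge2$.

**Step 2: all $m_k$ equal $1$.** By Step 1 we may assume $m_0=m_2=1$. Suppose $m_3\ge2$. Then (5) with $k=2$ gives $n_1=1$. So $u_0\in V_0$, and $u_0$ is $G_0$-adjacent to $p_1$ by (2). Also $e_0(p_1)\ge m_3\ge2$, so (E) gives $f_0(p_1)=0$ and $f_0(u_0)=1$.

Since $u_0\notin I_0$, it also has a $G_0$-neighbour in $W_2$. The maximum vertex $u_0$ thus has two neighbours with $f_0\le0$, contradicting (M). Hence $m_3=1$, and shifting by $2$ gives $m_1=1$. Now (E) applies for every $k$.

**Step 3: the domino.** The degree hypothesis gives $n\ge5$, so after a shift we may assume $n_3\ge2$. Then $e_0(p_1)\ge2$ by (3). By (E), $f_0(p_1)=0$, and the maximum vertices of $f_0$ are exactly $p_0$ and $u_0$.

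The vertex $u_0$ has a $G_0$-neighbour $z\in W_2$, so by (M) its $G_0$-neighbourhood is $\{p_0,z\}$. In particular it is not $G_0$-adjacent to $p_1$. By (2), $u_0\in V_1$ and $z=p_3$.

Thus $n_1\ge2$, and the same argument shifted by $2$ applies. It gives $u_2\in V_3$, and in $G_0$ we have
$$N(p_0)=\{p_1,u_0\},\quad N(u_0)=\{p_0,p_3\},\quad N(p_2)=\{p_3,u_2\},\quad N(u_2)=\{p_2,p_1\}.$$
By (2), $p_1p_3$ is also an edge of $G_0$. These six vertices therefore induce the cycle $p_0u_0p_3p_2u_2p_1$ with the chord $p_1p_3$, which is a domino.

It remains to show that $n=6$. The two $G_1$-neighbours of $p_1$ are $p_2$ and $u_0$. Each of them has exactly two $G_0$-neighbours, both in $W_3$. So $e_1(p_2)=e_1(u_0)=|W_3|-2$. One of them has $f_1>0$, so (E) gives $|W_3|=3$. Shifting by $2$ gives $|W_1|=3$. Hence $n=6$, and Theorem A is proved. ∎

## 4. Proof of Theorem C

From a sequence of counterexamples we construct an infinite graph $\Gamma$ on the vertices of bounded degree. Connectivity of the complement forces $\Gamma$ to have an infinite component. Integrality then gives a lower bound for a difference of heat traces, and this contradicts an upper bound obtained by counting edges.

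### 4.1. Two inequalities

The next lemma applies the product identity of Einollahzadeh and Karkhaneei [5], also used in [10], to many eigenvectors at once.

**Lemma 5.** *For any graph, any $1\le k,l\le n-1$ and any $f\perp\mathbf 1$,*
$$\|f\|^2\le\frac2k\,f^TLf+\bar\mu_k(\max f-\min f)^2, \tag{8}$$
$$1\le\frac{2\mu_l}{k}+\frac{2\bar\mu_k}{l}. \tag{9}$$

*Proof.* For a unit vector $y\perp\mathbf 1$, expansion gives
$$\sum_{\{u,v\}}(f(u)-f(v))^2(y(u)-y(v))^2=n\sum_vf(v)^2y(v)^2+\|f\|^2+2\langle f,y\rangle^2\ge\|f\|^2.$$
Let $y_1,\dots,y_k\perp\mathbf 1$ be orthonormal eigenvectors of $\overline L$ for $\bar\mu_1,\dots,\bar\mu_k$. Put $\rho(u,v)=\sum_j(y_j(u)-y_j(v))^2$. Bessel's inequality gives $\rho\le2$, and the sum of $\rho$ over the edges of $\overline G$ is at most $k\bar\mu_k$. Summing over the $y_j$ and separating edges from non-edges, we get
$$k\|f\|^2\le2f^TLf+\sum_{uv\in E(\overline G)}(f(u)-f(v))^2\rho(u,v).$$
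This implies (8). Now sum it over orthonormal eigenvectors $f$ for $\mu_1,\dots,\mu_l$ and use Bessel's inequality again. The result is $kl\le2l\mu_l+2k\bar\mu_k$, which is (9). ∎

### 4.2. The limit

Suppose Theorem C is false. Then there is a sequence of connected graphs $G$ with connected complements and $n\to\infty$ such that, for each fixed $j$, eventually
$$\mu_j,\bar\mu_j\in\mathbb Z_{\ge1},\qquad\mu_j+\bar\mu_j\le2j+2. \tag{10}$$
We suppress the index of the sequence and pass to diagonal subsequences freely. In particular, we may assume that each $\mu_j$ and $\bar\mu_j$ is eventually constant, and we use the same symbols for these constants. By (9), $\mu_l\ge k/4$ whenever $l\ge4\bar\mu_k$. So $\mu_l\to\infty$ as $l\to\infty$.

Label the vertices $1,\dots,n$ so that their degrees satisfy $d_1\le\dots\le d_n$. Ky Fan's principle gives $vd_v\ge\mu_1+\dots+\mu_{v-1}$. Hence:

**(D)** *For every $R$ there is an $N$ such that eventually $d_v\ge R$ for all $v>N$.*

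Let $x_1,\dots,x_{n-1}$ be orthonormal eigenvectors for $\mu_1,\dots,\mu_{n-1}$, extended by zero to elements of $\ell^2(\mathbb N)$. By Cauchy–Schwarz,
$$|d_v-\mu_j|\,|x_j(v)|=\Big|\sum_{w\sim v}x_j(w)\Big|\le\sqrt{d_v}. \tag{11}$$

We claim that no mass of $x_j$ escapes to infinity. Fix $j$ and $\eta>0$. Choose $k$ with $2\mu_j/k<\eta$, and then $\varepsilon>0$ with $4\varepsilon^2\bar\mu_k<\eta$. By (D) and (11), there is an $N$ such that eventually $|x_j(v)|\le\varepsilon$ for all $v>N$. Let $f$ be $x_j$ with its entries clipped to $[-\varepsilon,\varepsilon]$. Then $f^TLf\le\mu_j$ and $|f(V)|=|(f-x_j)(V)|\le N$. Applying (8) to $f$ minus its mean gives
$$\sum_{v>N}x_j(v)^2\le\|f\|^2\le2\eta+N^2/n .$$
This proves the claim. So we may assume that $x_j\to\phi_j$ in $\ell^2(\mathbb N)$ for every $j$. The $\phi_j$ are orthonormal.

For each fixed $v$, the degree $d_v$ stays bounded. Otherwise (11) would show that all the infinitely many $\phi_j$ are supported on $\{1,\dots,v-1\}$. We may therefore assume that each $d_v$, and the adjacency of each fixed pair of vertices, is eventually constant.

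This defines a locally finite graph $\Gamma$ on $\mathbb N$ and an infinite matrix $H$, the entrywise limit of $L$. We have
$$H=L(\Gamma)+\operatorname{diag}(b_v),\qquad b_v:=d_v-\deg_\Gamma(v)\in\mathbb Z_{\ge0}.$$
Here $b_v$ counts the neighbours of $v$ whose labels tend to infinity. The values of $x_j$ at those neighbours tend to $0$, so $H\phi_j=\mu_j\phi_j$ coordinatewise.

Let $H_N$ be the leading $N\times N$ block of $H$, with eigenvalues $\theta_1(N)\le\dots\le\theta_N(N)$.

**Lemma 6.** *We have $\theta_j(N)\ge\mu_j$, and $\theta_j(N)\to\mu_j$ as $N\to\infty$.*

*Proof.* In $G$ we have $\sum_jx_j(v)^2=1-1/n$ and $\sum_j\mu_jx_j(v)^2=d_v$. Hence $\sum_{j\le J}\phi_j(v)^2\ge1-d_v/\mu_J$ for every $J$. So $\sum_j\phi_j(v)^2=1$ for every $v$, and the $\phi_j$ form an orthonormal basis of $\ell^2(\mathbb N)$.

Put $q(f)=\sum_j\mu_j\langle f,\phi_j\rangle^2$. If $f$ has finite support, then so does $Hf$, and Parseval's identity gives $\langle f,Hf\rangle=q(f)$. The min–max principle now gives $\theta_j(N)\ge\mu_j$.

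Let $\tau(t)=\operatorname{sgn}(t)\max\{|t|-\varepsilon,0\}$, applied entrywise. The vectors $\tau(x_j)$ are eventually supported in a fixed finite set. Since $\tau$ is $1$-Lipschitz, $\tau(x_j)^TL\,\tau(x_j)\le\mu_j$. So $f_\varepsilon=\tau(\phi_j)$ has finite support and $q(f_\varepsilon)\le\mu_j$. Thus
$$q(f_\varepsilon-\phi_j)\le2\mu_j\big(1-\langle f_\varepsilon,\phi_j\rangle\big)\longrightarrow0\qquad(\varepsilon\to0).$$
Each $\phi_j$ is therefore a limit of finitely supported vectors, both in $\ell^2$ and in the norm $\sqrt q$. The min–max principle gives $\limsup_N\theta_j(N)\le\mu_j$. ∎

We carry out the same construction for $\overline G$, with its own labelling, and obtain $\overline\Gamma$ and $\bar b_v$. Every statement below has a barred counterpart.

### 4.3. An infinite component

**Lemma 7.** *The graph $\Gamma$ has an infinite component.*

*Proof.* Let $C$ be a component on which $\phi_1$ is not identically zero, and suppose that $C$ is finite. The principal submatrix $H_C$ has $\mu_1$ as an eigenvalue, and by Lemma 6 this is its least eigenvalue. By Perron–Frobenius, it has a positive unit eigenvector $\psi_1$.

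In $G$, let $B$ be the set of vertices outside $C$ that have a neighbour in $C$. It is nonempty and of bounded size. We may assume that $|B|$ and the pattern of edges between $C$ and $B$ are constant along the sequence. Each fixed label eventually lies outside $B$, so (D) gives
$$\delta:=\min_{w\in B}d_w\to\infty .$$

Let $\psi$ be any unit eigenvector of $H_C$, with eigenvalue $\theta$, extended by zero. Put $S=\psi(C)$. Define vectors $g,h$ supported on $B$ and a number $Q$ by
$$g(w)=\psi(N(w)\cap C),\qquad h(w)=\frac{g(w)}{d_w},\qquad Q=\sum_{w\in B}\frac{g(w)^2}{d_w}.$$
Eventually $(L-\theta I)\psi=-g$. So $z=\psi+h$ satisfies
$$z^T(L-\theta I)z=-2Q+h^T(L-\theta I)h=-Q+O(\delta^{-2}).$$
On the other hand, the spectral decomposition of $L$ gives
$$z^T(L-\theta I)z\ge-\frac\theta n\,z(V)^2-\sum_{j:\,\mu_j<\theta}(\theta-\mu_j)\langle z,x_j\rangle^2 .$$
The last sum eventually has a fixed finite index set and fixed coefficients.

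To estimate its terms, note that for $w\in B$ and any fixed $N$,
$$(d_w-\mu_j)|x_j(w)|\le\sqrt N+\sqrt{d_w}\Big(\sum_{v>N}x_j(v)^2\Big)^{1/2}.$$
Since $x_j$ converges in $\ell^2$ and $N$ is arbitrary, $x_j(w)=o(\delta^{-1/2})$. Hence, for $\mu_j<\theta$,
$$\langle z,x_j\rangle=\frac{\langle g,x_j\rangle}{\theta-\mu_j}+\langle h,x_j\rangle=o(\delta^{-1/2}).$$
Also $z(V)=S+O(1/\delta)$. Combining these estimates gives
$$Q\le\frac{\theta S^2}{n}+o(1/\delta). \tag{12}$$

For $\psi=\psi_1$, the values of $g$ on $B$ are fixed positive numbers, so $Q\ge c/\delta$ for a constant $c>0$. Then (12) forces $1/\delta=O(1/n)$. For every $\psi$ we have $Q\ge\|g\|^2/n$. Multiplying (12) by $n$ and taking the limit therefore gives
$$\|g\|^2\le\theta S^2. \tag{13}$$

Sum (13) over an orthonormal eigenbasis of $H_C$ containing $\psi_1$. The left side becomes $\sum_{w\in B}|N(w)\cap C|$, and the right side becomes $\mathbf 1^TH_C\mathbf 1$. Both equal the number of edges between $C$ and $B$. So (13) is an equality for $\psi_1$.

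For this eigenvector we also have $\mu_1S=\mathbf 1^TH_C\psi_1=g(B)$. Hence
$$\sum_{w\in B}g(w)\big(S-g(w)\big)=0 .$$
Since $0<g(w)\le S$, every $g(w)$ equals $S$. It follows that $|B|=\mu_1=a(G)$. But $G-B$ is disconnected once $n>|B|+|C|$, contradicting Lemma 3. ∎

### 4.4. An upper bound from counting

For $0<s<2$ define
$$Z_b=\sum_ve^{-sb_v},\qquad Z_d=\sum_ve^{-sd_v},\qquad Z_\mu=\sum_je^{-s\mu_j}.$$

**Lemma 8.** *These sums converge, and*
$$(Z_b-Z_\mu)+(\overline Z_b-\overline Z_\mu)\le\tfrac{15}{4}e^{13s}.$$

*Proof.* Let $\beta_j$ be the least integer $t$ such that $b_v\le t$ for at least $j$ indices $v$. Put $P_k=\beta_1+\dots+\beta_k$, the least possible sum of $k$ terms of $(b_v)$. The matrix $H_N-\operatorname{diag}(b_1,\dots,b_N)$ is positive semidefinite, so $\beta_j\le\theta_j(N)$. By Lemma 6, $\beta_j\le\mu_j$. Thus (10) gives
$$P_k+\overline P_k\le\sum_{j\le k}(\mu_j+\bar\mu_j)\le k^2+3k. \tag{14}$$

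Take $k$ vertices of $\Gamma$ attaining $P_k$ and $l$ vertices of $\overline\Gamma$ attaining $\overline P_l$. Regard them as sets $U$ and $T$ of vertices of $G$. The $G$-degrees of the vertices of $T$ tend to infinity. So eventually $T$ avoids $U$ and all $\Gamma$-neighbours of $U$, and each $v\in U$ has at most $b_v$ neighbours in $T$. Symmetrically, each $w\in T$ has at most $\bar b_w$ non-neighbours in $U$. Counting the pairs in $U\times T$ gives
$$P_k+\overline P_l\ge kl. \tag{15}$$

For $0\le l<k$, subtracting (14) at $l$ from (15) yields
$$(k-l)\beta_k\ge P_k-P_l\ge l(k-l)-3l .$$
Taking $l=\lfloor4k/5\rfloor$ gives $\beta_k\ge4k/5-13$, and the same holds for $\bar\beta_k$. In particular $\beta_k\to\infty$, so $(\beta_j)$ is a rearrangement of $(b_v)$. All three sums converge, since $d_v\ge b_v$ and $\mu_j\ge\beta_j$.

Put $r_j=(\mu_j-\beta_j)+(\bar\mu_j-\bar\beta_j)$. By (14) and (15), $r_1+\dots+r_k\le3k$ for every $k$. Using $e^{-s\beta}-e^{-s\mu}\le s(\mu-\beta)e^{-s\beta}$ and then summation by parts, we obtain
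$$(Z_b-Z_\mu)+(\overline Z_b-\overline Z_\mu)\le se^{13s}\sum_{j\ge1}r_je^{-4sj/5}\le3se^{13s}\sum_{j\ge1}e^{-4sj/5}\le\tfrac{15}4e^{13s}.\qquad∎$$

### 4.5. A lower bound from integrality

**Lemma 9.** *If $v_0$ lies in an infinite component of $\Gamma$, then $Z_b-Z_\mu\ge(2-s)e^{-sd_{v_0}}$.*

*Proof.* We first compare $Z_\mu$ with $Z_d$. Put $E_k=\sum_{j\le k}(d_j-\mu_j)$. For $N\ge k$, Ky Fan's principle and Lemma 6 give
$$\sum_{j\le k}d_j\ge\sum_{j\le k}\theta_j(N)\ge\sum_{j\le k}\mu_j .$$
So $E_k\ge0$. If $k\ge v_0$, some edge of $\Gamma$ leaves $\{1,\dots,k\}$. For large $N$, the span of the first $k$ coordinate vectors is then not $H_N$-invariant, so the first inequality is strict. Since $E_k$ is an integer, $E_k\ge1$ for all $k\ge v_0$.

The weights $w_j=e^{-sd_j}$ are nonincreasing. For $N\ge v_0$, convexity and summation by parts give
$$\sum_{j\le N}\big(e^{-s\mu_j}-e^{-sd_j}\big)\ge s\sum_{j\le N}(d_j-\mu_j)w_j=s\Big(\sum_{k<N}E_k(w_k-w_{k+1})+E_Nw_N\Big)\ge sw_{v_0}.$$
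Hence
$$Z_\mu-Z_d\ge se^{-sd_{v_0}}. \tag{16}$$

Next we bound $Z_\mu$ from above. Let $\Lambda$ be the Laplacian of the subgraph of $\Gamma$ induced on $\{1,\dots,N\}$, with degrees $\gamma_v$. Then $H_N=\Lambda+\operatorname{diag}(d_v-\gamma_v)$, and $d_v-\gamma_v\ge b_v$.

Fix $v$, and write $\gamma=\gamma_v$ and $p(t)=(e^{-t\Lambda})_{vv}$. The matrix $e^{-t\Lambda}$ is stochastic, so
$$0\le p'(t)+\gamma p(t)=\sum_{w\sim v}(e^{-t\Lambda})_{vw}\le1-p(t).$$
The left inequality gives $p(t)\ge e^{-\gamma t}$. The right inequality then gives
$$p(s)-e^{-\gamma s}\le\int_0^se^{-\gamma(s-t)}(1-e^{-\gamma t})\,dt=\int_0^s(e^{-\gamma t}-e^{-\gamma s})\,dt\le\frac s2(1-e^{-\gamma s}),$$
where the last step uses convexity of the integrand. By the Golden–Thompson inequality,
$$\operatorname{tr}e^{-sH_N}\le\sum_{v\le N}e^{-s(d_v-\gamma_v)}(e^{-s\Lambda})_{vv}\le\Big(1-\frac s2\Big)Z_d+\frac s2Z_b .$$
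Let $N\to\infty$. Lemma 6 and Fatou's lemma give $Z_\mu\le(1-\frac s2)Z_d+\frac s2Z_b$. Rearranging and applying (16),
$$Z_b-Z_\mu\ge\Big(\frac2s-1\Big)(Z_\mu-Z_d)\ge(2-s)e^{-sd_{v_0}}.\qquad∎$$

**Conclusion of the proof.** By Lemma 7, Lemma 9 applies to both $\Gamma$ and $\overline\Gamma$. Add the two lower bounds, compare with Lemma 8, and let $s\to0$. This gives $4\le15/4$, a contradiction. Theorem C follows, and with it Theorem B. ∎
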